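\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,latexsym}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\Rr{\mathbb{R}}
\def\dd{\mathrm{d}}
\def\<{\langle}
\def\>{\rangle}
\def\Ric{\mathrm{Ric}}
\def\dv{\mathrm{div}}
\def\ns{\nabla_\Sigma}
\def\ds{\Delta_\Sigma}
\def\proof{\noindent{\it Proof: }}
\def\qed{\hfill$\Box$\medskip}

\begin{document}

\title{A short existence proof for Killing graphs with prescribed
mean curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Dajczer and de Lira on Killing
graphs with prescribed mean curvature in Riemannian submersions. The
prescribed function is taken to be Lipschitz. An example shows that
H\"older continuity, assumed in the original statement, is not enough.
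\end{abstract}
\vspace{0.3cm}

{\small \noindent {\bf Keywords:} Killing graphs, Dirichlet problem,
Cheeger inequality.

\noindent {\bf MSC 2020:} 53C42, 53A10, 35J93.}

\section{Introduction}

Serrin \cite{Se} showed that the solvability of the Dirichlet problem for
Euclidean graphs of prescribed mean curvature is governed by the mean
curvature of the boundary of the domain. For graphs along the flow of a
Killing field with integrable orthogonal distribution, an existence theorem
of this kind was obtained by Dajczer, Hinojosa and de Lira \cite{DHL};
see \cite{DLR} and \cite{Al} for later work in that setting. Dajczer and
de Lira \cite{DL} removed the integrability assumption. The purpose of this
note is to give a simpler proof of their theorem.

Let $\pi\colon\bar M^{n+1}\to M^n$ be a smooth Riemannian submersion whose
fibers are the flow lines of a Killing field $Y$ without zeros. Let
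$\Omega\subset M$ be a relatively compact domain with nonempty boundary
$\Gamma$ of class $C^{2,\alpha}$, $0<\alpha<1$. As in \cite{DL}, the fibers
in $M_0=\pi^{-1}(\bar\Omega)$ are taken to be complete lines, closed fibers
having first been unwrapped. If $\Psi_s$ is the flow of $Y$ and
$\iota\colon\bar\Omega\to M_0$ is a section of $\pi$, the {\it Killing
graph\/} of a function $u$ is
$\Sigma=\{\Psi_{u(x)}(\iota(x)):x\in\bar\Omega\}$. We write $H_{\rm cyl}$
for the mean curvature of the cylinder $K=\pi^{-1}(\Gamma)$ with respect to
its inner normal.

\begin{theorem}\label{main}
Suppose that $h:=\inf_\Gamma H_{\rm cyl}>0$ and $\Ric_{\bar M}\ge-nh^2$.
Fix a $C^{2,\alpha}$ section $\iota$ over $\bar\Omega$. Then, for every
$\phi\in C^{2,\alpha}(\Gamma)$ and every Lipschitz function $H$ on
$\bar\Omega$ with
$$
\sup_\Omega|H|\le h,
$$
exactly one function $u\in C^{2,\alpha}(\bar\Omega)$ has boundary values
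$\phi$ and a Killing graph of mean curvature $H$.
\end{theorem}

This differs from Theorem 1 of \cite{DL} in one point only: there $H$ is
merely required to lie in $C^\alpha(\bar\Omega)$. However, the interior
gradient estimate in \cite{DL} differentiates $H$, and the statement is in
fact false for H\"older functions of any exponent less than one.

\begin{proposition}\label{example}
Let $\bar M=\Rr^2\times\Rr$ and let $\Omega$ be the unit disc, so that
$h=1/2$. Given $\alpha\in(0,1)$ and $\kappa\in(0,1]$, there are
$H\in C^\alpha(\bar\Omega)$ with $\sup_\Omega|H|=\kappa h$ and a linear
function $\phi$ for which the Dirichlet problem has no solution in
$C^2(\Omega)\cap C^0(\bar\Omega)$.
\end{proposition}

Thus the change is forced. Uniqueness does hold for any $H$.

Our proof of Theorem \ref{main} rests on three observations. First, the
hypotheses give a strict Cheeger inequality on $\Omega$, which bounds the
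height even when $\sup|H|=h$. No global barrier has to be built and compared
with the solution at cut points. Second, if one computes on the graph
itself, both gradient estimates take a few lines and reduce to the same
fact: where the height function has small intrinsic gradient, the graph is
not steep. This replaces the expansions in adapted frames and the normal
perturbation of the graph in \cite{DL}. Third, the connection form of the
submersion can be scaled down to zero without changing the mean curvature
of any cylinder. The continuity method then starts at $u=0$, and no initial
minimal graph has to be constructed.

The tools are classical. The Riccati comparison appears in \cite{DL}, and
its integration along normal geodesics goes back to Heintze and Karcher
\cite{HK} and Kasue \cite{Ka}. The passage from a strict isoperimetric
condition to a height bound by Stampacchia's truncation is familiar from
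the Euclidean theory of Giaquinta \cite{Gia} and Giusti \cite{Giu}.
Weighted Cheeger constants were related to Killing graphs in \cite{ILPS}.
Our boundary comparison function is a form of the usual logarithmic barrier
\cite[Chapter 14]{GT}. Our interior test function comes from the method of
Korevaar \cite{Ko}, as used by Spruck \cite{Sp} in products and, together
with the Jacobi equation, in \cite{DL2} for Killing graphs of constant mean
curvature in warped products. Nothing proved in \cite{DL} is assumed.

Sections 2 and 3 collect what is needed about graphs and cylinders.
The height, boundary gradient and interior gradient estimates occupy
Sections 4, 5 and 6. Theorem \ref{main} is proved in Section 7 and
Proposition \ref{example} in Section 8.

\section{Killing graphs}

Patching with a partition of unity the flow parameters measured from smooth
local sections, we get a smooth function $s$ on $M_0$ with $Y(s)=1$. Then
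$(\pi,s)$ identifies $M_0$ with $\bar\Omega\times\Rr$ and $Y$ with
$\partial_s$. The Killing graph of $u$ is $\{s=u+s\circ\iota\}$. Absorbing
the $C^{2,\alpha}$ function $s\circ\iota$ into $u$ and $\phi$, we may assume
that $\Sigma=\{s=u\}$. We extend $\phi$ to a function in
$C^{2,\alpha}(\bar\Omega)$, and we view functions on $\bar\Omega$ as
functions on $M_0$ independent of $s$.

\subsection{The mean curvature equation}

Let $\sigma$ be the metric of $M$, with gradient $\nabla$, and put
$\varrho=|Y|$. The ambient metric is the member $t=1$ of the family
$$
g_t=\sigma+\varrho^2(\dd s+t\omega)^2,\qquad 0\le t\le1,
$$
where $\omega$ is a smooth one-form on $\bar\Omega$. For each $g_t$, the map
$\pi$ is a Riemannian submersion, $Y$ is a Killing field of length
$\varrho$, and the volume element is $\dd\mu\,\dd s$ with
$\dd\mu=\varrho\,\dd{\rm vol}_\sigma$. Hence a vector field $X$ invariant
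under the flow has divergence
\be\label{div}
\dv_{g_t}X=\dv_\varrho(\pi_*X),\qquad\mbox{where}\quad
\dv_\varrho:=\varrho^{-1}\dv_M(\varrho\;\cdot\,).
\ee
Barred operators refer to $g_t$. Let $Z$ be the vector field on
$\bar\Omega$ dual to $\omega$, and set
$$
Du=\nabla u+tZ,\qquad W=\sqrt{\varrho^{-2}+|Du|^2}.
$$
Since $\dd(s-u)=(\dd s+t\omega)-(\dd u+t\omega)$, the upward unit normal of
$\Sigma$ is $N=\bar\nabla(s-u)/W$, and
$$
\pi_*N=-Du/W,\qquad\Theta:=\<N,Y\>=1/W.
$$
The mean curvature of $\Sigma$ is $-\frac1n\dv_{g_t}N$. By (\ref{div}), the
graph has mean curvature $tH$ in the metric $g_t$ and boundary values
$t\phi$ precisely when
\be\label{dir}
\mathcal{Q}_t[u]:=\dv_\varrho\frac{Du}{W}=ntH,\qquad u|_\Gamma=t\phi.
\ee
The equation is elliptic because $p\mapsto p/\sqrt{\varrho^{-2}+|p|^2}$ has
positive definite derivative. We have to solve it for $t=1$.

Until the end of Section 6, the function $H$ is smooth, with $|H|\le h$ and
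$|\nabla H|\le L$, and $u\in C^{2,\alpha}(\bar\Omega)$ solves (\ref{dir})
for some $t\in[0,1]$. By elliptic regularity, $u$ is smooth in $\Omega$. A
constant is called {\it uniform\/} if it depends only on the geometry of
$M_0$, the coordinate $s$, the function $\phi$ and the bound $L$.

\subsection{Two Laplacian formulas}

Let $\ns$ and $\ds$ be the gradient and the Laplacian of the metric induced
by $g_t$ on $\Sigma$. Any $C^2$ ambient function $F$ satisfies
\be\label{lap}
\ds F=\bar\Delta F-\bar\nabla^2F(N,N)+ntH\,N(F).
\ee
The flow of $Y=Y^\top+\Theta N$ moves $\Sigma$ by isometries. So the formula
for the variation of the mean curvature gives, in the interior of $\Sigma$,
\be\label{jacobi}
\ds\Theta+\big(|A|^2+\Ric_{g_t}(N,N)\big)\Theta
=-nt\,Y^\top(H)=nt\,N(H)\,\Theta
\ee
(cf.\ \cite{FR}). Here $A$ is the shape operator, and the last equality uses
$Y(H)=0$.

As a height function we take $z=s-t\phi$. On $\Sigma$ it equals $u-t\phi$,
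so it vanishes on $\partial\Sigma$. The norms of $\bar\nabla z$,
$\bar\nabla^2z$ and $\Ric_{g_t}$ do not depend on $s$ and are continuous in
$(t,x)\in[0,1]\times\bar\Omega$, hence uniformly bounded. From (\ref{lap}),
(\ref{jacobi}) and the identity $1=Y(z)=\<\ns z,Y\>+\Theta N(z)$ we obtain a
uniform constant $C\ge1$ such that
\be\label{basic}
|\ns z|\le C,\quad|\ds z|\le C,\quad\ds\Theta\le C\Theta,\quad
1\le C\big(|\ns z|+\Theta\big).
\ee

\section{Killing cylinders}

Let $d$ be the distance to $\Gamma$ in $\bar\Omega$, and $R=\max d$. For
$y\in\Gamma$, let $\gamma_y$ be the unit speed geodesic that leaves $y$
along the inner normal, and let $\ell(y)\le R$ be the largest $r$ with
$d(\gamma_y(r))=r$. The $C^1$ map $(y,r)\mapsto\gamma_y(r)$ is injective and
nonsingular on $\{0<r<\ell(y)\}$. Its image misses only the cut points
$\gamma_y(\ell(y))$, which form a null set, being a $C^1$ image of the graph
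of a measurable function. In these coordinates we write
$\dd\mu=J_y(r)\,\dd r\,\dd y$.

Let $H_y(r)$ be the mean curvature, over $\gamma_y(r)$, of the cylinder
parallel to $K$ with unit normal $\bar\nabla d$. By (\ref{div}),
\be\label{cyl}
-nH_y(r)=\bar\Delta d=\dv_\varrho\nabla d=(\log J_y)'(r).
\ee
In particular, $H_y(r)$ is the same for all the metrics $g_t$.

\begin{lemma}\label{cheeger}
We have $H_y(r)\ge h$ for $0\le r<\ell(y)$. Moreover, with
$\delta=e^{-nhR}$,
\be\label{ch}
nh\int_\Omega|v|\,\dd\mu\le(1-\delta)\int_\Omega|\nabla v|\,\dd\mu
\qquad\mbox{for all }v\in W^{1,1}_0(\Omega).
\ee
\end{lemma}

\proof We use the original metric $g_1$. Along a horizontal lift of
$\gamma_y$, the shape operators $A_r$ of the parallel cylinders are given by
Jacobi fields, so they are smooth in $r$ and satisfy the Riccati equation.
Its trace yields
$$
nH_y'=|A_r|^2+\Ric_{\bar M}(\bar\nabla d,\bar\nabla d)\ge n(H_y^2-h^2).
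$$
Hence $(H_y-h)\exp\big(-\int_0^r(H_y+h)\big)$ is nondecreasing. It is
nonnegative at $r=0$, which proves the first assertion.

Now (\ref{cyl}) gives $J_y(r')\le e^{-nh(r'-r)}J_y(r)$ for $r\le r'$, and
therefore $nh\int_r^{\ell(y)}J_y\le(1-\delta)J_y(r)$. By density we may take
$v\in C^1_c(\Omega)$. Along $\gamma_y$ we have
$|v(r)|\le\int_0^r|\nabla v|$, and Fubini's theorem gives
$$
nh\int_0^{\ell(y)}|v|J_y\,\dd r
\le\int_0^{\ell(y)}|\nabla v|\Big(nh\int_r^{\ell(y)}J_y\Big)\dd r
\le(1-\delta)\int_0^{\ell(y)}|\nabla v|J_y\,\dd r.
$$
It remains to integrate over $y\in\Gamma$.\qed

Fix $\epsilon>0$ so small that $d$ is $C^2$ on $\{d\le\epsilon\}$, and let
$\Sigma_\epsilon$ be the part of $\Sigma$ over this set. The vector
$N'=N-N(d)\bar\nabla d$ has length $|\ns d|\le1$. Since $Y(d)=0$ and
$\bar\nabla^2d(\bar\nabla d,\cdot\,)=0$, we have $\Theta=\<N',Y\>$ and
$\bar\nabla^2d(N,N)=\bar\nabla^2d(N',N')$. Also,
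$\bar\Delta d+ntH\,N(d)\le-nh+nh=0$ by Lemma \ref{cheeger}. In view of
(\ref{lap}), we may enlarge the uniform constant $C$ so that
\be\label{collar}
\Theta\le C|\ns d|,\qquad\ds d\le C|\ns d|\qquad\mbox{on }\Sigma_\epsilon.
\ee

From now on $C$ is fixed, and we put $\lambda=8C^4$. The last inequality in
(\ref{basic}) shows that, at any point of $\Sigma$,
\be\label{key}
\lambda|\ns z|^2\le2C^2\quad\Longrightarrow\quad\Theta\ge\frac1{2C}.
\ee

\section{The $C^0$ estimate}

For $k\ge k_0:=\sup_\Gamma|\phi|$, set $v=(u-k)^+\in W_0^{1,1}(\Omega)$ and
$E_k=\{u>k\}$. With $c_1=\sup_\Omega(\varrho^{-1}+2|Z|)$ we have
$$
\Big\<\frac{Du}W,\nabla u\Big\>\ge W-\frac{\varrho^{-2}}W-|Z|
\ge|\nabla u|-c_1.
$$
Multiply (\ref{dir}) by $v$, integrate by parts and use (\ref{ch}). This
gives
$$
\int_\Omega|\nabla v|\,\dd\mu-c_1\mu(E_k)\le-\int_\Omega ntHv\,\dd\mu
\le(1-\delta)\int_\Omega|\nabla v|\,\dd\mu,
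$$
that is, $\|\nabla v\|_{L^1}\le c_1\delta^{-1}\mu(E_k)$. We now apply the
Sobolev inequality
$\|v\|_{L^{n/(n-1)}}\le c(\|\nabla v\|_{L^1}+\|v\|_{L^1})$ on $\Omega$,
whose last term is controlled by (\ref{ch}). With H\"older's inequality it
yields
$$
V(k):=\int_\Omega(u-k)^+\dd\mu\le c_2\,\mu(E_k)^{(n+1)/n}
$$
for a uniform constant $c_2$. The function $V$ is Lipschitz, with
$V'(k)=-\mu(E_k)$ almost everywhere. So, as long as $V>0$,
$$
\big(V^{1/(n+1)}\big)'\le-\frac{c_2^{-n/(n+1)}}{n+1}.
$$
Since $V(k_0)\le c_2\,\mu(\Omega)^{(n+1)/n}$, it follows that $V$ vanishes at
$k=k_0+(n+1)c_2\,\mu(\Omega)^{1/n}$. The same argument applies to $-u$,
which solves (\ref{dir}) with $Z$, $H$ and $\phi$ replaced by their
negatives. We record the conclusion.

\begin{lemma}\label{height}
There is a uniform bound for $\sup_\Omega|u|$. In particular,
$e^{\lambda|z|}\le a$ on $\Sigma$ for a uniform constant $a$.
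\end{lemma}

\section{Boundary gradient estimates}

Fix a uniform constant $b>a\max\{1/\epsilon,\,2C^3\lambda\}$, and let $w$ be
either of the functions $e^{\pm\lambda z}$. We claim that $w-1-bd\le0$ on
$\Sigma_\epsilon$. This holds where $d=0$ and where $d=\epsilon$. If the
claim failed, the function would have an interior maximum. At that point
$\ns w=b\ns d$, so that $b|\ns d|=\lambda w|\ns z|$, and by (\ref{collar})
$$
\lambda w\big(\lambda|\ns z|^2\pm\ds z\big)=\ds w\le b\,\ds d
\le C\lambda w|\ns z|.
$$
Then (\ref{basic}) gives $\lambda|\ns z|^2\le C+C^2\le2C^2$, and
$\Theta\ge1/(2C)$ by (\ref{key}). But (\ref{collar}) also gives
$$
\Theta\le C|\ns d|=\frac{C\lambda w|\ns z|}b\le\frac{C^2\lambda a}b
<\frac1{2C}.
$$
This contradiction proves the claim. Hence
$\lambda|u-t\phi|\le e^{\lambda|z|}-1\le bd$ near $\Gamma$, and so
$|\nabla(u-t\phi)|\le b/\lambda$ on $\Gamma$. This establishes the next
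lemma.

\begin{lemma}\label{bdry}
There is a uniform bound for $\sup_\Gamma W$.
\end{lemma}

\section{Interior gradient estimates}

Consider a point of $\Sigma$ where
$\lambda z-\log\Theta=\log(e^{\lambda z}W)$ is largest. If it is an interior
point, then $\ns\Theta=\lambda\Theta\ns z$ there, and by (\ref{basic})
$$
0\ge\lambda\ds z-\frac{\ds\Theta}\Theta+\frac{|\ns\Theta|^2}{\Theta^2}
\ge-\lambda C-C+\lambda^2|\ns z|^2.
$$
Thus $\lambda|\ns z|^2\le2C\le2C^2$, and (\ref{key}) gives $W\le2C$ at that
point. Whether or not the point is interior, we conclude that
$$
\sup_\Omega W\le a^2\max\Big\{2C,\ \sup_\Gamma W\Big\}.
$$
Together with Lemmas \ref{height} and \ref{bdry}, this proves the estimate
we need.

\begin{lemma}\label{c1}
There is a uniform bound for the norm $|u|_1$ of $u$ in $C^1(\bar\Omega)$.
\end{lemma}

\section{The proof of the theorem}

We use two standard facts. They are stated in \cite{GT} for Euclidean
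domains, and hold on $\bar\Omega$ by the same local estimates and the
maximum principle.

\begin{itemize}
\item[(a)] \cite[Theorem 13.2]{GT} Let $u\in C^2(\bar\Omega)$ solve an
elliptic equation $\dv\,{\bf A}(x,\nabla u)=B(x)$, with ${\bf A}$ of class
$C^1$ and $B$ continuous, and let $u=\varphi$ on $\Gamma$, where
$\varphi\in C^2(\bar\Omega)$. Then $|u|_{1,\beta}\le c$. Here $\beta>0$ and
$c$ depend only on $\Omega$, on bounds for $|u|_1$, $|\varphi|_2$ and
$|B|_0$, and on the $C^1$ norm and ellipticity constant of ${\bf A}(x,p)$
for $|p|\le|u|_1$.

\item[(b)] \cite[Theorems 6.6 and 6.14]{GT} Let $0<\beta\le\alpha$, and let
$\mathcal{L}$ be a linear second order elliptic operator with coefficients
in $C^\beta(\bar\Omega)$ and no term of order zero. Then $\mathcal{L}$ is an
isomorphism from $\{v\in C^{2,\beta}(\bar\Omega):v|_\Gamma=0\}$ onto
$C^\beta(\bar\Omega)$. On this space
$|v|_{2,\beta}\le c(|v|_0+|\mathcal{L}v|_\beta)$, where $c$ depends only on
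$\Omega$, $\beta$, the ellipticity constant and the $C^\beta$ norms of the
coefficients.
\end{itemize}

Assume first that $H$ is smooth. By Lemma \ref{c1} and (a), the solutions of
(\ref{dir}) are uniformly bounded in $C^{1,\beta}(\bar\Omega)$ for some
$\beta\in(0,\alpha]$. Read the equation as a linear one for $u-t\phi$, with
coefficients and right-hand side depending on $\nabla u$. Applying (b),
first with exponent $\beta$ and then with exponent $\alpha$, we get a uniform
bound for $|u|_{2,\alpha}$.

Let $I$ be the set of $t\in[0,1]$ for which (\ref{dir}) has a solution in
$C^{2,\alpha}(\bar\Omega)$. It contains $0$, because $\mathcal{Q}_0[0]=0$.
It is closed by the bound just obtained and the Arzel\`a--Ascoli theorem. It
is open by the implicit function theorem, since the linearization of
$\mathcal{Q}_t$ has no term of order zero and (b) applies to it. Hence
$1\in I$.

If $H$ is only Lipschitz, mollification provides smooth functions $H_j$
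converging uniformly to $H$, with $|H_j|\le h$ and $|\nabla H_j|\le L$ for a
fixed $L$. The corresponding solutions are bounded in
$C^{2,\alpha}(\bar\Omega)$. A subsequence converges in $C^2(\bar\Omega)$ to
the desired solution $u\in C^{2,\alpha}(\bar\Omega)$.

Finally, let $u_1,u_2\in C^2(\Omega)\cap C^0(\bar\Omega)$ be two solutions
with the same data, where $H$ is now arbitrary. Integrating the
linearization of $\mathcal{Q}_1$ along the segment from $u_1$ to $u_2$, we
see that $u_2-u_1$ satisfies a homogeneous linear elliptic equation with
continuous coefficients in $\Omega$ and no term of order zero. It vanishes
on $\Gamma$, so $u_1=u_2$ by the strong maximum principle.\qed

\section{An example}

Here we prove Proposition \ref{example}. The mechanism is elementary: where
a H\"older function $H$ changes sign, a bounded graph of mean curvature $H$
may have a vertical tangent. The equation is now
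$\mathcal{Q}[u]=\dv\big(\nabla u/\sqrt{1+|\nabla u|^2}\big)=2H$. Put
$\beta=(1-\alpha)/2$, define $\Lambda>0$ by $\beta\Lambda^\beta=4/\kappa$,
and take
$$
2H=-\kappa\,{\rm sgn}(x_1)\,|x_1|^\alpha,\qquad\phi=(\Lambda+1)x_1.
$$
Suppose that $u\in C^2(\Omega)\cap C^0(\bar\Omega)$ is a solution. Then so
is $-u(-x_1,x_2)$, and the uniqueness proved above shows that $u=0$ on
$\{x_1=0\}$.

On the half disc $\Omega^+=\Omega\cap\{x_1>0\}$ consider
$$
w=(\Lambda x_1)^\beta-x_2^2.
$$
We have $w\le0=u$ on the diameter. On the arc, the inequality
$r^\beta\le1+r$ gives $w\le\Lambda x_1+x_1^2\le\phi$. In $\Omega^+$ the
partial derivatives satisfy $w_1=(4/\kappa)x_1^{\beta-1}$ and
$-(4/\kappa)x_1^{\beta-2}\le w_{11}<0$, so
$$
-\mathcal{Q}[w]
=\frac{(1+4x_2^2)|w_{11}|+2(1+w_1^2)}{(1+w_1^2+4x_2^2)^{3/2}}
\le\frac{5|w_{11}|}{w_1^3}+\frac2{w_1}
\le\frac{5\kappa^2}{16}x_1^{1-2\beta}+\frac\kappa2x_1^{1-\beta}.
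$$
Since $1-\beta>1-2\beta=\alpha$, the right-hand side is less than
$\kappa x_1^\alpha$. Thus $\mathcal{Q}[w]>\mathcal{Q}[u]$ in $\Omega^+$. At
an interior maximum of $w-u$ we would have $\nabla w=\nabla u$ and
$\nabla^2w\le\nabla^2u$, and hence $\mathcal{Q}[w]\le\mathcal{Q}[u]$.
Therefore $w\le u$ in $\Omega^+$. In particular,
$$
u(x_1,0)-u(0,0)\ge(\Lambda x_1)^\beta\qquad\mbox{for }0<x_1<1.
$$
As $\beta<1$, this contradicts the differentiability of $u$ at the
origin.\qed

\end{document}
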